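\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\ex}{\operatorname{ex}}
\newcommand{\clean}{\operatorname{clean}}
\newcommand{\lf}{\operatorname{left}}
\newcommand{\rt}{\operatorname{right}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\begin{document}
\title{Maximum Flows in Directed Planar Graphs with Vertex Capacities\\
and Multiple Terminals: A Proof by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study maximum flow in a directed planar graph with $n$ vertices, $k$ sources and sinks, and capacities on vertices as well as arcs.
Wang gave an algorithm for integer capacities with running time $O(k^2(k^3+\Delta)\,n\operatorname{polylog}(nU))$, where $\Delta$ is the maximum degree and $U$ is the largest finite vertex capacity.
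We give a simpler algorithm and proof, with the bound $O(k^4 n\log^3 n\log(kU))$.
The algorithm halves its distance from the optimum by averaging $O(k)$ flows, each of which respects the capacities that the sum of the earlier ones violates.
The same lemmas yield Wang's other two bounds: $O(n\log^3 n+kn)$ for bounded integer capacities, and $O(n\log n)$ for three terminals and real capacities.
\end{abstract}

\section{Introduction}

A flow in a network may be limited at the vertices as well as on the arcs.
With unit capacities, maximizing such a flow amounts to packing vertex-disjoint paths.
The usual treatment, due to Ford and Fulkerson~\cite{FF62}, splits each vertex into an entrance and an exit joined by one arc.
Splitting can destroy planarity, so fast planar flow algorithms do not apply directly.

For one source and one sink, the work of Khuller and Naor~\cite{KN94} and of Zhang, Liang, and Chen~\cite{ZLC08} led to the $O(n\log n)$-time algorithm of Kaplan and Nussbaum~\cite{KN11}.
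It replaces each vertex by a cycle, solves the resulting planar problem, and then cancels flow cycles in a careful way.

For $k$ terminals, Wang~\cite{W18} gave three algorithms.
They take $O(n\log^3 n+kn)$ time for bounded integer capacities, $O(k^2(k^3+\Delta)\,n\operatorname{polylog}(nU))$ time for arbitrary integer capacities, and $O(n\log n)$ time for $k=3$ and real capacities.
The second algorithm guesses the flow value by binary search.
For each guess, it repeatedly assembles a correcting circulation from $k-2$ flows in nearly planar graphs, transfers it to a planar network, divides it by $k$, and rounds it.
Augmenting paths remove the remaining error.
Enoch, Fox, Mesica, and Mozes~\cite{EFMM21} keep this scheme, but find each circulation with a constant number of flow computations, which they also accelerate.
Their published bound is $O(k^3\Delta\, n\log n\min\{k,\log^2 n\}\log^2(nU))$.
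For polynomially bounded integer capacities and any $k$, one can also run a general algorithm on the split graph, in nearly linear expected time~\cite{DGGLPSY22} or almost-linear time~\cite{CKLPPS25}.
Those algorithms rest on interior-point methods and elaborate dynamic data structures, and we do not use them.

We prove the following theorem, which contains all three of Wang's bounds.
Arithmetic operations have unit cost.

\begin{theorem}\label{T:main}
Let $G$ be a directed planar graph with $n$ vertices, $k$ terminals, and capacities on arcs and vertices, and let $U$ be the largest finite vertex capacity.
A maximum flow in $G$ can be computed deterministically
\begin{enumerate}
\item[(a)] in $O(n\log^3 n+kUn)$ time, if the capacities are integers;
\item[(b)] in $O(k^4 n\log^3 n\log(kU))$ time, if the capacities are integers;
\item[(c)] in $O(n\log n)$ time, if $k=3$ and the capacities are real.
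\end{enumerate}
In (a) and (b) the flow is integral.
\end{theorem}

We start from Wang's observation that a flow in the planar relaxation can be made to violate only $k-2$ vertex capacities.
We prove it from scratch, by canceling flow around faces.
Part (a) then follows by Wang's own argument.

The main simplification is in part (b).
We keep a feasible flow and augment it $O(k)$ times, always from the same starting point.
Each augmentation enforces exactly those vertex capacities that the sum of the earlier results violates.
Violations therefore never accumulate, and the average of the results is almost feasible.
There is no binary search, no correcting circulation, no final round of augmenting paths, and no dependence on $\Delta$.
Splitting only the violated vertices, and diluting new violations by a factor of order $k$, are Wang's ideas.
Enoch et al.\ were the first to treat all the violated vertices at once.

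For part (c) we reroute flow around the one violated vertex, in the network that Wang uses for this purpose.
Wang reroutes as much as possible, and interpolates between two flows if another vertex becomes violated.
We stop as soon as the vertex is repaired, and show that this second case then never occurs.

Section~\ref{S:prelim} fixes notation and lists the subroutines we cite, none of which involves vertex capacities.
Section~\ref{S:clean} bounds the violations.
Sections~\ref{S:bounded}, \ref{S:integer}, and~\ref{S:three} prove parts (a), (b), and (c).
Three standard facts about flows are proved in the appendix.

\section{Preliminaries}\label{S:prelim}

Throughout, $G$ is a simple directed graph embedded in the plane, with antiparallel arcs drawn side by side.
It has $O(n)$ arcs.
We treat components separately, so we may take $G$ to be connected.
The \emph{terminals} are the sources and the sinks.
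Each arc or vertex $z$ has a capacity $c(z)$, possibly infinite, and a vertex is \emph{capacitated} if its capacity is finite.
By attaching pendant terminals if necessary, we assume that terminals are uncapacitated, that no arc enters a source, and that no arc leaves a sink.
We write $iG$ for $G$ with all finite capacities multiplied by $i$.

\medskip
{\bf Flows.}
A \emph{flow} $f$ assigns a value $0\le f(e)\le c(e)$ to each arc, so that the inflow $f^{in}(v)$ of each non-terminal $v$ equals its outflow.
Its \emph{value} $|f|$ is the total leaving the sources.
Its \emph{support} consists of the arcs with $f(e)>0$ and their endpoints, and $f$ is \emph{acyclic} if the support has no directed cycle.
The \emph{excess} at $v$ is $\ex(f,v)=\max\{0,f^{in}(v)-c(v)\}$.
We say that $f$ \emph{overloads} $v$ if this is positive, and that $f$ is \emph{feasible} if it overloads no vertex.
Let $\lambda$ be the largest value of a feasible flow.
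We assume that $\lambda$ is finite, which a graph search can check.

An \emph{interval} at $v$ is a set of arcs that are consecutive in the cyclic order around $v$.
For a set $J$ of arcs at $v$, the \emph{net inflow} $f[J]$ is the flow entering $v$ on $J$ minus the flow leaving $v$ on $J$.
Always $f[J]\le f^{in}(v)$.

\medskip
{\bf The networks $G_X$.}
For a set $X$ of capacitated vertices, we obtain a network $G_X$ without vertex capacities as follows.
\begin{itemize}
\item \emph{Split} each $x\in X$ into a vertex $x^{in}$ that takes its incoming arcs and a vertex $x^{out}$ that takes its outgoing arcs, and add an arc $(x^{in},x^{out})$ of capacity $c(x)$.
\item Replace each other capacitated vertex $v$, with arcs $e_1,\dots,e_d$ in cyclic order, by a \emph{ring}. This is a directed cycle $v_1,\dots,v_d$ whose arcs have capacity $c(v)$, with $e_i$ attached to $v_i$.
\end{itemize}
The network $G_\emptyset$ is planar.
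Apart from the use of directed rings, which keeps capacities integral, $G_\emptyset$ is the network of~\cite{ZLC08,KN11} and $G_X$ is that of~\cite{W18}.
Every flow in $G_X$ restricts to a flow in $G$.

\begin{lemma}\label{L:extend}
A flow $f$ in $G$ extends to a flow in $G_X$ if and only if it overloads no vertex of $X$ and $f[I]\le c(v)$ for every interval $I$ at every other capacitated vertex $v$.
An extension can be found in $O(n)$ time, and is integral if $f$ is.
\end{lemma}
\begin{proof}
The arc $(x^{in},x^{out})$ must carry $f^{in}(x)$.
On a ring, let $\rho_i$ be the flow on $(v_i,v_{i+1})$, with indices modulo $d$.
Conservation says that
\begin{equation}\label{E:ring}
f[\{e_{p+1},\dots,e_q\}]=\rho_q-\rho_p ,
\end{equation}
so the condition is necessary.
Conversely, since $f$ is conserved at $v$, these equations have a solution, and we can shift it so that $\min_p\rho_p=0$.
Each $\rho_q$ is then the net inflow of an interval, so $\rho_q\le c(v)$.
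\end{proof}

In particular, every feasible flow extends, so the maximum flow value in $G_X$ is at least $\lambda$.
When all capacitated vertices are split we call the network $\overline G$.
Its flows correspond exactly to the feasible flows of $G$, so $\lambda$ is an integer if the capacities are.

\medskip
{\bf Subroutines.}
We use the following results for networks with $O(n)$ vertices and arcs and \emph{no} vertex capacities.
Wang uses all four.
Each returns an integral flow on integral input.
\begin{itemize}
\item In a planar network with one source and one sink, a maximum flow can be found in $O(n\log n)$ time~\cite{BK09}.
\item In a planar network with any number of terminals, a maximum flow can be found in $O(n\log^3 n)$ time~\cite{BKMNW17}.
\item Given $a\ge1$ vertices whose removal leaves the network planar, a maximum flow can be found in $O(a^3n\log^3 n)$ time~\cite[Section~5]{BKMNW17}.
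\item Any flow can be made acyclic in $O(n\log n)$ time, without changing its value or increasing it on any arc~\cite{ST83}.
\end{itemize}
To limit the flow from a source to $\delta$, we feed it from a new pendant source through an arc of capacity $\delta$.
We also use three standard facts, proved in Appendix~\ref{A:standard}.

\begin{lemma}[Trimming]\label{L:trim}
From a flow $f$ we can compute, in $O(n\log n)$ time, a feasible flow of value at least $|f|-\sum_v\ex(f,v)$.
It is integral if $f$ and the capacities are.
\end{lemma}

\begin{lemma}[Rounding~\cite{C95}]\label{L:round}
Let $G$ have integer capacities and let $N\ge2$ be a power of two.
From a feasible integral flow $F$ in $NG$ we can compute, in $O(n\log N)$ time, a feasible integral flow in $G$ of value at least $|F|/N$.
\end{lemma}

\begin{lemma}\label{L:pairs}
In a planar network with $O(1)$ terminals and no vertex capacities, a maximum flow can be found in $O(n\log n)$ time.
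So can a largest flow whose value is at most a given bound.
\end{lemma}

\section{Clean flows and excess}\label{S:clean}

A ring bounds the net inflow on one interval, whereas feasibility bounds it on any number of intervals.
The following notion lies between the two.
For $\eps\ge0$, a flow $f$ is \emph{$\eps$-feasible at $v$} if, for every $j\ge1$ and every union $J$ of $j$ disjoint intervals at $v$,
\[
f[J]\le c(v)+(j-1)\eps .
\]
It is \emph{$\eps$-feasible} if this holds at every capacitated vertex.
If $f$ does not overload $v$, it is $0$-feasible at $v$.
If $f$ extends to the ring of $v$, it is $U$-feasible at $v$, because $f[J]\le jc(v)$.

A \emph{region} of a nonzero flow is a face of its support.
A region is a \emph{pit} if it lies to the left of no arc of the support, and a \emph{peak} if it lies to the right of none.
A flow is \emph{clean} if it is zero or has no pits and no peaks.
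To \emph{cancel} a pit or a peak, we take the smallest flow value on its boundary and subtract it from every arc of the boundary.

A \emph{corner} is the angle between two consecutive arcs of the support at a vertex; a vertex of degree one has one corner.
The corner is \emph{mixed} if one arc enters the vertex and the other leaves it.
This happens exactly when the corner lies to the left of both arcs or to the right of both.

\begin{lemma}\label{L:clean}
By canceling pits and peaks, we can turn any flow $f$ into a clean flow $\clean(f)\le f$ in $O(n\log n)$ time.
This preserves integrality, the flow on the arcs at terminals, and $\eps$-feasibility at $v$ for every $\eps$ and $v$.
\end{lemma}
\begin{proof}
Let $f'$ result from canceling a pit or peak $P$ of $f$.
All corners of $P$ are mixed, so $P$ touches no terminal.
At each vertex $v$, these corners group the decreased arcs into pairs, each consisting of an incoming and an outgoing arc that are consecutive in the support of $f$.
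Hence $f'$ is a flow.

Take $j$ disjoint intervals at $v$.
Shrink each until it is empty or both its end arcs carry positive $f'$-flow into $v$.
This does not decrease its net inflow under $f'$.
If a shrunken interval $I$ contains the outgoing arc of a pair, then it contains both neighbors of that arc in the support of $f$, and so it contains the whole pair.
Thus $f'[I]\le f[I]$, and $\eps$-feasibility at $v$ is preserved.

We cancel pits until there are none, and then cancel peaks until there are none.
Each cancellation empties an arc, so there are $O(n)$ of them.
The second pass creates no pit.
Indeed, suppose there is no pit and we cancel a peak $P$.
Every other region lies to the left of some arc of the support, and the flow on that arc does not change.
Also, $P$ merges with at least one of these regions.

To implement the first pass, store the regions as sets of faces of $G$ in a union--find structure.
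Each region counts the support arcs that have it on their left, so pits are the regions with count zero.
It keeps the support arcs that have it on their right in a heap, keyed by flow.
A cancellation subtracts the minimum key from one whole heap, removes the arcs whose keys become zero, and merges the regions on their two sides, updating the counts.
Meldable heaps with lazy offsets perform each of these $O(n)$ operations in $O(\log n)$ time~\cite[Chapter~3]{T83}, as in Tarjan's algorithm for optimum branchings~\cite{T77}.
The second pass is symmetric.
\end{proof}

Around a non-terminal $v$ of the support, the arcs of the support form maximal \emph{runs} of incoming arcs and of outgoing arcs.
The runs span disjoint intervals.
Let $r(v)\ge1$ be the number of incoming runs, and call $v$ a \emph{saddle} if $r(v)\ge2$.
The next lemma adapts a count of Guattery and Miller~\cite{GM92} for acyclic graphs.

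\begin{lemma}\label{L:count}
A clean flow $f$ satisfies $\sum_v(r(v)-1)\le k-2$, where the sum is over the non-terminals of its support.
If $f$ is also $\eps$-feasible, then it overloads at most $k-2$ vertices, all of them saddles, and its total excess is at most $(k-2)\eps$.
\end{lemma}
\begin{proof}
Assume $f\ne0$, and let the support have $\nu$ vertices, $m$ arcs, $\phi$ regions, and $\kappa$ components.
Euler's formula gives $\nu-m+\phi=1+\kappa$.
At most $\kappa-1$ regions have a disconnected boundary.
Each other region is bounded by one closed walk.
Since the region is neither a pit nor a peak, this walk uses arcs both forward and backward, so it has at least two corners that are not mixed.
There are $2m$ corners in all, and $2r(v)$ mixed corners at each non-terminal $v$.
Therefore
\[
\sum_v r(v)\le m-(\phi-\kappa+1)=\nu-2 .
\]
The sum has at least $\nu-k$ terms, which proves the first claim.
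For the second, apply $\eps$-feasibility to the intervals spanned by the incoming runs at $v$.
This gives $\ex(f,v)\le(r(v)-1)\eps$.
\end{proof}

{\bf Remark.}
At this point Wang~\cite[Lemma~2.4]{W18} asks for an \emph{acyclic} flow of the same value that extends to the rings, citing a result proved in~\cite{KN11} for two terminals.
With four terminals such a flow need not exist.
Let $c(v)=1$, let the arcs at $v$ be $(s_1,v)$, $(v,t_1)$, $(b,v)$, $(v,t_2)$, $(s_2,v)$, $(v,a)$ in cyclic order, and add the arc $(a,b)$.
One unit on every arc is a flow of value $2$ that extends to the ring.
An acyclic flow vanishes on the triangle $vab$, so its value is the net inflow of the interval $(s_2,v),(v,a),(s_1,v)$, which the ring limits to $1$.
This is why we work with clean flows.

\section{Bounded integer capacities}\label{S:bounded}

Suppose the capacities are integers.
Compute a maximum flow in $G_\emptyset$, restrict it to $G$, and clean it.
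The result is $U$-feasible and has value at least $\lambda$.
By Lemma~\ref{L:count}, its total excess is at most $(k-2)U$.
Trimming it gives a feasible integral flow $f$ with
\begin{equation}\label{E:start}
|f|\ge\lambda-(k-2)U ,
\end{equation}
in $O(n\log^3 n)$ time overall.
At most $(k-2)U$ augmenting paths in $\overline G$, each found in $O(n)$ time, now make $f$ maximum.
This proves Theorem~\ref{T:main}(a).

\section{Arbitrary integer capacities}\label{S:integer}

We maintain a feasible integral flow $f$ and an integer $\delta$ with $|f|\ge\lambda-\delta$.
Initially $f$ is the flow in~\eqref{E:start} and $\delta=(k-2)U$.
Let $N$ be the power of two with $8k\le N<16k$.
While $\delta>0$, we run the following \emph{phase}.
\begin{enumerate}
\item Set $F_0=0$. For $i=1,\dots,N$:
  \begin{enumerate}
  \item Let $X$ be the set of vertices that $F_{i-1}$ overloads in $(i-1)G$.
  \item Extend $f$ to $G_X$. In the residual network, with a supersource and a supersink attached, find a largest flow $g$ of value at most $\delta$, and make $g$ acyclic. Augment by $g$, and let $h$ be the restriction of the result to $G$.
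  \item Set $F_i=\clean(F_{i-1}+h)$.
  \end{enumerate}
\item Trim $F_N$ in $NG$, and round the result to a feasible integral flow in $G$. Replace $f$ by this flow and $\delta$ by $\lfloor\delta/2\rfloor$.
\end{enumerate}

\begin{lemma}\label{L:step}
The flow $h$ has value at least $\lambda$, overloads no vertex of $X$, and is $4\delta$-feasible.
\end{lemma}
\begin{proof}
The value of $h$ is either $|f|+\delta$ or the maximum flow value in $G_X$, and both are at least $\lambda$.
By Lemma~\ref{L:extend}, $h$ overloads no vertex of $X$, and the inequality for $j=1$ holds at every capacitated $v\notin X$.
Let $J$ be a union of $j\ge2$ disjoint intervals at such a vertex.
Since $g$ is a sum of simple paths of total weight at most $\delta$, it changes the flow on each ring arc by at most $\delta$.
By~\eqref{E:ring}, it changes the net inflow of each interval by at most $2\delta$.
As $f$ is feasible,
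\[
h[J]\le f[J]+2j\delta\le c(v)+4(j-1)\delta. \qedhere
\]
\end{proof}

The point of the next lemma is that the error $4\delta$ does not grow with $i$.

\begin{lemma}\label{L:sum}
For each $i$, $F_i$ is a clean, integral, $4\delta$-feasible flow in $iG$ of value at least $i\lambda$.
\end{lemma}
\begin{proof}
We use induction on $i$; the case $i=0$ is trivial.
The sum $F_{i-1}+h$ is an integral flow in $iG$ of value at least $i\lambda$.
Let $J$ be a union of $j$ disjoint intervals at a capacitated vertex $v$.
If $v\in X$, then $h$ does not overload $v$, and if $v\notin X$, then $F_{i-1}$ does not.
Hence
\[
\begin{array}{lll}
F_{i-1}[J]\le(i-1)c(v)+4(j-1)\delta, & h[J]\le c(v) & \text{if } v\in X,\\[2pt]
F_{i-1}[J]\le(i-1)c(v), & h[J]\le c(v)+4(j-1)\delta & \text{if } v\notin X.
\end{array}
\]
In both cases $(F_{i-1}+h)[J]\le ic(v)+4(j-1)\delta$.
Now apply Lemma~\ref{L:clean} in $iG$.
\end{proof}

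By Lemma~\ref{L:count}, the total excess of $F_N$ in $NG$ is at most $4(k-2)\delta\le N\delta/2$.
Trimming therefore leaves value at least $N(\lambda-\delta/2)$, and rounding gives value at least $\lambda-\delta/2$.
This value and $\lambda$ are integers, so the new $f$ and $\delta$ again satisfy $|f|\ge\lambda-\delta$.
After $O(\log(kU))$ phases, $\delta=0$ and $f$ is a maximum flow.

Lemmas~\ref{L:count} and~\ref{L:sum} also show that $|X|\le k-2$ in every iteration.
The network in step 1(b) becomes planar when we remove the $2|X|$ split vertices, the supersource, and the supersink.
So an iteration takes $O(k^3n\log^3 n)$ time, and a phase takes $O(k^4n\log^3 n)$ time.
This proves Theorem~\ref{T:main}(b).

\section{The case of three terminals}\label{S:three}

Now let $k=3$ and allow real capacities.
After reversing all arcs if necessary, the terminals are two sources $s_1,s_2$ and a sink $t$.
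Compute a maximum flow in $G_\emptyset$ by Lemma~\ref{L:pairs}, restrict it to $G$, and clean it.
The result $f$ is $U$-feasible and has $|f|\ge\lambda$.
If $f$ is feasible, we are done.
Otherwise, by Lemma~\ref{L:count}, it overloads exactly one vertex $x$, and $r(x)=2$.
Put $\xi=\ex(f,x)$, and proceed as follows.
\begin{enumerate}
\item Extend $f$ to $G_{\{x\}}$, ignoring the capacity of $(x^{in},x^{out})$. Let $H$ be the residual network without this arc and its reverse. In $H$, the vertices $s_1,s_2,t$ are not terminals.
\item Find a largest flow $g$ from $x^{in}$ to $x^{out}$ in $H$ of value at most $\xi$, and make it acyclic. Augment by $g$, lower the flow on $(x^{in},x^{out})$ by $|g|$, and let $h$ be the restriction of the result to $G$.
\item Trim $\clean(h)$ and return the result.
\end{enumerate}

In step 2 we may discard the residual arcs that enter $x^{in}$ or leave $x^{out}$.
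The remaining residual arcs at these two vertices are the reverses of the arcs in the four runs at $x$.
Giving each run its own endpoint produces a planar network with two sources and two sinks, so Lemma~\ref{L:pairs} applies.
The whole algorithm thus takes $O(n\log n)$ time.

The flow $h$ sends the same amount as $f$ out of each source, and $\ex(h,x)=\xi-|g|$.
We show that $\lambda\le|f|-\ex(h,x)$, and that $\clean(h)$ overloads no vertex other than $x$.
By Lemma~\ref{L:trim}, step 3 then returns a feasible flow of value at least $\lambda$, which proves Theorem~\ref{T:main}(c).

\subsection{The remaining excess is unavoidable}

\begin{lemma}
$\lambda\le|f|-\ex(h,x)$.
\end{lemma}
\begin{proof}
We may assume $\ex(h,x)>0$, so that $g$ is a maximum flow in $H$.
Let $R$ be the side of a minimum cut of $H$ that contains $x^{in}$, and let $\gamma$ be the total capacity of the arcs of $G_{\{x\}}$ that leave $R$.
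After step 2, the arcs entering $R$ are empty and the arcs leaving $R$ are saturated, except that $(x^{in},x^{out})$ exceeds its capacity by $\ex(h,x)$.
The net flow out of $R$ is therefore $\gamma+\ex(h,x)>0$.
It follows that $R$ contains a source and does not contain $t$.

Suppose $R$ contains only one source, say $s_1$.
Then $s_1$ sends $\gamma+\ex(h,x)$ units, both in $h$ and in the initial maximum flow of $G_\emptyset$.
Decompose the latter into paths and cycles, keep only the paths from $s_1$, restrict to $G$, and clean.
This flow uses only two terminals, so it is feasible by Lemma~\ref{L:count} with $k=2$.
Its extension to $G_{\{x\}}$ sends more than $\gamma$ units out of $R$, which is impossible.

Thus $R$ contains both sources, and $\lambda\le\gamma=|f|-\ex(h,x)$.
\end{proof}

\subsection{No other vertex becomes overloaded}

We compare flows using face potentials, as in~\cite{H81}.
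For a real function $\eta$ on the faces of $G$, let $\partial\eta(e)=\eta(\lf(e))-\eta(\rt(e))$, where $\lf(e)$ and $\rt(e)$ are the faces on the two sides of $e$.
Call two flows $p$ and $q$ \emph{$d$-close} if $q=p+\partial\eta$ for some $\eta$ with values in $[0,d]$.
This relation is symmetric, since we can replace $\eta$ by $d-\eta$.
The net inflow of $\partial\eta$ on an interval $I$ telescopes, so $d$-close flows satisfy
\begin{equation}\label{E:close}
\bigl|\,q[I]-p[I]\,\bigr|\le d .
\end{equation}

\begin{lemma}\label{L:close}
If $q$ is $d$-close to a nonzero clean flow $p$, then so is $\clean(q)$.
\end{lemma}
\begin{proof}
Canceling a pit $P$ of $q$ raises $\eta$ by a constant on the faces in $P$.
Let $q=p+\partial\eta$ now denote the flow after this step, and suppose that $\max\eta>d$.
Then the set $M$ of faces where $\eta$ is largest lies in $P$.
If $\lf(e)\in M$, then $q(e)=0$, so $0\le p(e)=-\partial\eta(e)\le0$.
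Hence $p(e)=0$ and $\rt(e)\in M$.
If $\rt(e)\in M$ and $\lf(e)\notin M$, then $p(e)=q(e)-\partial\eta(e)>0$.
So $M$ is a union of regions of $p$, none of which lies to the left of an arc of its support.
This contradicts the cleanness of $p$.
Symmetrically, canceling a peak cannot make $\eta$ negative.
\end{proof}

\begin{lemma}
The flow $h'=\clean(h)$ overloads no vertex other than $x$.
\end{lemma}
\begin{proof}
The flow $g$ is a sum of simple paths of total weight at most $\xi$.
Merging $x^{in}$ and $x^{out}$ back into $x$ turns each path into a simple cycle in the plane.
On the arcs of $G$, pushing one unit around such a cycle adds $\partial\chi$, where $\chi$ is the indicator function of the faces on its left side.
Thus $h$ is $\xi$-close to $f$, and by Lemma~\ref{L:close} so is $h'$.

Under $f$, each incoming run at $x$ carries at most $c(x)$.
So does each outgoing run, because the complement of an interval is an interval.
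The two runs of either kind carry $c(x)+\xi$ together, so each of the four runs carries at least $\xi$.

Suppose $h'$ overloads some $y\ne x$.
Since $h$ extends to the ring of $y$, both $h$ and $h'$ are $U$-feasible at $y$, and so $y$ is a saddle of $h'$.
Choose $\beta\in(0,1)$ so that each run of $h'$ at $y$ carries more than $\beta\xi$, and let
\[
q=\clean\bigl(\beta f+(1-\beta)h'\bigr).
\]
By Lemma~\ref{L:close}, $q$ is $(1-\beta)\xi$-close to $f$ and $\beta\xi$-close to $h'$.
By~\eqref{E:close}, the intervals spanned by the runs of $f$ at $x$ still have alternately positive and negative net inflow under $q$.
The same holds for the runs of $h'$ at $y$.
So the clean flow $q$ has two saddles, contrary to Lemma~\ref{L:count}.
\end{proof}

\subsection{Discussion}

With three terminals, one saddle uses up the whole bound of Lemma~\ref{L:count}, and this is why one rerouting suffices.
For larger $k$ the lemma leaves room for new saddles, and Section~\ref{S:integer} only halves the error in each phase, relying on integrality to finish.
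We do not obtain a near-linear bound for real capacities and $k\ge4$.

\appendix
\section{Proofs of Lemmas~\ref{L:trim}, \ref{L:round}, and~\ref{L:pairs}}\label{A:standard}

\begin{proof}[Proof of Lemma~\ref{L:trim}]
Make $f$ acyclic, and visit the non-terminals of its support in topological order.
At $v$, lower the outgoing arcs until their total is the smaller of $c(v)$ and the current inflow.
This strands at most $\ex(f,v)$ units at $v$, so the sinks still receive at least $|f|-\sum_v\ex(f,v)$.
Then visit the same vertices in reverse order, lowering incoming arcs until inflow equals outflow.
This restores conservation and changes no arc into a sink.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:round}]
It suffices to treat $N=2$ in linear time and repeat.
Extend $F$ to $\overline{2G}$, and close it into a circulation with a supersource, a supersink, and a return arc, using arcs of infinite capacity.
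Every vertex meets an even number of arcs with odd flow, so these arcs split into undirected cycles.
Push one unit around each cycle, in the forward direction of the return arc if the cycle contains it.
All finite capacities are even, so the flow stays within its bounds.
It is now even on every arc, and we divide it by two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:pairs}]
For each source $a$ in turn, and for each sink $b$ in turn, augment by a maximum flow from $a$ to $b$ in the residual network, using~\cite{BK09}.
Call a vertex set \emph{closed} if no arc of positive residual capacity leaves it.
A closed set $R$ stays closed under an augmentation with $a\in R$ or $b\notin R$, since no augmenting flow can leave $R$, and hence none enters it.

After the call for $(a,b)$, the set reachable from $a$ is closed and avoids $b$, and it stays closed during the other calls for $a$.
After all the calls for $a$, the set reachable from $a$ therefore contains no sink, and it stays closed to the end.
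So the final flow is maximum.
To respect a bound on the value, limit each call to the part of the bound not yet used.
\end{proof}

\end{document}
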